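\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\gH}{\nabla_{H}}
\newcommand{\LH}{\Delta_{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}_\nu}

\title{Uniqueness and nondegeneracy of ground states to nonlinear scalar field equations on the Heisenberg group in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Euclidean space, the ground state of the subcritical scalar field equation is radial, unique and nondegenerate. On the Heisenberg group $\Hn$ the classical proofs break down. We show that, for all but finitely many $n$ and for every subcritical exponent, the ground state on $\Hn$ is unique up to phase and left translation, cylindrically symmetric and nondegenerate. This classifies the optimizers of the corresponding Gagliardo--Nirenberg inequality. For each $n\ge2$ we obtain the same conclusions near the critical exponent. The main result comes from treating the dimension as a large parameter. Rescaled ground states converge to an explicit Gaussian profile, and the degeneracy of this profile under dilations is removed by a uniform decay estimate and Pohozaev's identity.
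\end{abstract}

\section{Introduction}\label{s1}

This paper is concerned with ground states of the subelliptic equation
\begin{equation}\label{1.1}
-\LH u+\omega u=|u|^{p-2}u\quad\text{in }\Hn,\qquad u\in H^1(\Hn),
\end{equation}
where $\omega>0$, $Q:=2n+2$ and $2<p<2^*:=\frac{2Q}{Q-2}$. The Heisenberg group $\Hn$ is $\mathbb{C}^n\times\R$ with the product
$(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}z\cdot\overline{z'})$.
We put $d:=2n$ and identify $z$ with $(x_1,\dots,x_d)\in\R^d$ through $z_j=x_j+ix_{n+j}$. With $Jz:=-iz$, the horizontal gradient is
\[
\gH:=\nabla_z+2(Jz)\partial_t ,
\]
and $\LH$ is the sum of the squares of its components. The space $H^1(\Hn)$ consists of the complex-valued $u\in L^2$ with $\gH u\in L^2$. A \emph{ground state} is a nontrivial solution which minimizes the action
\[
\mathcal S_\omega(u):=\frac12\|\gH u\|_2^2+\frac\omega2\|u\|_2^2-\frac1p\|u\|_p^p
\]
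among all nontrivial solutions.

Let $Y_1,\dots,Y_d$ be the components of $\nabla_z-2(Jz)\partial_t$, and let $Y_{d+1}:=\partial_t$. These vector fields generate the left translations and commute with $\gH$. A positive solution $u$ is called \emph{nondegenerate} if the kernel of
\[
L_u:=-\LH+\omega-(p-1)u^{p-2}
\]
on real-valued functions in $H^1(\Hn)$ is spanned by $Y_1u,\dots,Y_{d+1}u$.

Equation \eqref{1.1} describes standing waves of the nonlinear Schr\"odinger equation on $\Hn$. Up to scaling, it is also the Euler--Lagrange equation of the Gagliardo--Nirenberg inequality
\begin{equation}\label{1.2}
\|f\|_p\le C_{n,p}\|\gH f\|_2^{\theta}\|f\|_2^{1-\theta},\qquad
\theta:=Q\Big(\frac12-\frac1p\Big)\in(0,1).
\end{equation}

In Euclidean space, positive solutions are radial by Gidas, Ni and Nirenberg \cite{GNN}, and Kwong \cite{Kwong} proved uniqueness and nondegeneracy by analyzing the radial ordinary differential equation. Neither step carries over to $\Hn$. The moving plane arguments of \cite{BP,GV} assume a partial symmetry from the start. Moreover, a function of $(|z|,t)$ still solves a partial differential equation in two variables.

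Much more is known at the critical exponent with $\omega=0$, where the equation is conformally invariant. Jerison and Lee \cite{JL} classified the finite energy positive solutions, and Frank and Lieb \cite{FL} gave another proof for the optimizers. Nondegeneracy and stability were established in \cite{MU,Lo}; see also \cite{CLTW,CW}. In the subcritical case, the existence of ground states and their relation to \eqref{1.2} are treated in \cite{CR,RTY}; see \cite{Es} for related inequalities of Grushin type. To our knowledge, uniqueness and nondegeneracy have not been proved for any $n$ and any subcritical $p$.

We first recall the basic facts. A proof is outlined in Appendix~\ref{sA}.

\begin{proposition}[cf.\ \cite{CR,RTY}]\label{p1.1}
Let $n\ge1$, $2<p<2^*$ and $\omega>0$.
\begin{enumerate}
\item[{\rm(i)}] The infimum of $(\|\gH f\|_2^2+\omega\|f\|_2^2)/\|f\|_p^2$ is attained, and the ground states are the minimizers which solve \eqref{1.1}.
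\item[{\rm(ii)}] Up to a constant phase, every ground state is smooth and positive. Together with its derivatives, it decays faster than any power.
\end{enumerate}
\end{proposition}

Our main result is the following.

\begin{theorem}\label{t1}
There exists $n_0$ such that for all $n\ge n_0$, all $2<p<2^*$ and all $\omega>0$, equation \eqref{1.1} has a positive ground state $\Phi_\omega$ with these properties:
\begin{enumerate}
\item[{\rm(i)}] every ground state has the form $\xi\mapsto e^{i\alpha}\Phi_\omega(\xi_0\xi)$ with $\alpha\in\R$ and $\xi_0\in\Hn$;
\item[{\rm(ii)}] $\Phi_\omega(z,t)$ depends only on $|z|$ and $|t|$;
\item[{\rm(iii)}] $\Phi_\omega$ is nondegenerate.
\end{enumerate}
\end{theorem}

In lower dimensions we have a partial result.

\begin{theorem}\label{t2}
For every $n\ge2$ there exists $p_*(n)<2^*$ such that the conclusions of Theorem~\ref{t1} hold for all $p_*(n)<p<2^*$ and all $\omega>0$.
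\end{theorem}

\begin{remark}
{\rm(i)} In both cases, the optimizers of \eqref{1.2} are exactly the multiples of the left translates and dilates of $\Phi_1$.

\noindent{\rm(ii)} The number $n_0$ does not depend on $p$, but our proof does not give its value. For $n<n_0$, the problem remains open outside the range of Theorem~\ref{t2}. We do not treat positive solutions other than ground states.
\end{remark}

We now explain the proof. We follow the scheme of Akahori, Ibrahim, Ikoma, Kikuchi and Nawa \cite{AIIKN}, which builds on Grossi \cite{Grossi}. They treat a Euclidean equation with combined powers at high frequencies. Its rescaled ground states converge to the Talenti function, which is degenerate under dilations. A uniform decay estimate allows them to pass to the limit in the difference of two Pohozaev identities, and this excludes the dilation mode. Theorem~\ref{t2} is a direct application of that idea.

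For Theorem~\ref{t1} we use the dimension in place of the frequency. As $n\to\infty$, ground states concentrate near a sphere $\{|z|=R,\ t=0\}$. In suitable variables $(y,\tau)$ around it, their density converges to
\begin{equation}\label{1.3}
G(y,\tau)^2:=\frac1{2\pi\sqrt v}\exp\Big(-\frac{y^2}{2v}-\frac{\tau^2}2\Big),
\qquad v+2\kappa v^2=1,\quad v\in[\tfrac12,1],
\end{equation}
where $\kappa:=\lim(1-\theta)\in[0,1]$. The dilation mode $yG$ is an eigenfunction of the limiting linearized operator with eigenvalue $2/v-2$. This vanishes exactly when $\kappa=0$, which is the case for all exponents $p\ge2+4/Q$. There we remove the mode by the argument of \cite{AIIKN}.

Two difficulties are new. First, there is no symmetry to start from, and no compactness in the growing number of angular variables. We obtain the decay estimate and the limit \eqref{1.3} from the second variation alone. Testing it with coordinate functions after fixing a center of mass is an idea of Hersch \cite{He} and of Frank and Lieb \cite{FL}. Here these test functions need corrections of order $n^{-1/2}$, which make the resulting inequality asymptotically sharp.

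Second, the densities converge only in $L^1$, which is borderline for the convergence of the spectrum. We handle this by cutting the test function at a large height, a device taken from the dimension-free stability theory of \cite{DEFFL}. Gaussian limits of Sobolev inequalities in large dimensions go back at least to \cite{Be}.

In Sections~\ref{s2}--\ref{s5}, $C$ denotes absolute constants, and $a\lesssim b$ means $a\le Cb$. In particular, these constants do not depend on $n$ or $p$.

Section~\ref{s2} introduces the rescaling and the second variation. We prove the uniform decay estimate in Section~\ref{s3} and the convergence to $G$ in Section~\ref{s4}. Theorems~\ref{t1} and~\ref{t2} are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Rescaled ground states}\label{s2}

From now on all functions are real-valued unless we say otherwise.

\subsection{Normalization and Pohozaev's identity}

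Put $A:=-\theta\LH+1-\theta$. We have $\langle Af,f\rangle\ge\|\gH f\|_2^{2\theta}\|f\|_2^{2(1-\theta)}$, with equality if and only if $\|\gH f\|_2=\|f\|_2$. Inequality \eqref{1.2} is invariant under the dilations $(z,t)\mapsto(\mu z,\mu^2t)$. Hence the minimizers of $\langle Af,f\rangle/\|f\|_p^2$ are precisely the optimizers of \eqref{1.2} with $\|\gH f\|_2=\|f\|_2$.

A suitable dilation turns $-\LH+\omega$ into a multiple of $A$. By Proposition~\ref{p1.1}, it therefore suffices to study the positive optimizers $u$ of \eqref{1.2} with
\begin{equation}\label{2.1}
\|\gH u\|_2=\|u\|_2=1 .
\end{equation}
We call them \emph{normalized}. They all have the same $L^p$ norm, and
\[
Au=V_uu,\qquad V_u:=u^{p-2}/\|u\|_p^p .
\]
Let $\nu$ be the probability measure with density $V_uu^2$. We call $u$ \emph{centered} if it is normalized and $\int z\,d\nu=0$, $\int t\,d\nu=0$. Every normalized $u$ has a centered left translate: we first adjust $z$, and then $t$.

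We call $(u_1,u_2,w)$ an \emph{exceptional triple} if $u_1,u_2$ are normalized, $w\in H^1\setminus\{0\}$, and one of the following holds:
\[
w=u_1-u_2,\qquad\text{or}\qquad u_1=u_2\ \text{ and }\ Aw=(p-1)V_{u_1}w .
\]

\begin{lemma}\label{l2.1}
For an exceptional triple, $Aw=\widetilde Vw$ with $\widetilde V$ between $(p-1)V_{u_1}$ and $(p-1)V_{u_2}$. Moreover,
\begin{equation}\label{2.2}
\int(u_1+u_2)w=0,\qquad\int\gH(u_1+u_2)\cdot\gH w=0 .
\end{equation}
\end{lemma}

\begin{proof}
If $w=u_1-u_2$, use the mean value theorem and subtract the identities \eqref{2.1}. Otherwise put $u=u_1$ and $L=A-(p-1)V_u$. Then
\[
Lu=-(p-2)Au,\qquad L(z\cdot\nabla_zu+2t\partial_tu)=-2\theta\LH u .
\]
Thus $w$ is orthogonal to $Au$ and to $\LH u$. Since $\theta<1$, this gives \eqref{2.2}.
\end{proof}

\begin{lemma}\label{l2.2}
If two centered optimizers always coincide, then {\rm(i)} and {\rm(ii)} of Theorem~\ref{t1} hold. If one of {\rm(i)}--{\rm(iii)} fails, there is an exceptional triple with $u_1,u_2$ centered, and a function $K$ between $V_{u_1}u_1$ and $V_{u_2}u_2$, such that
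\begin{equation}\label{2.3}
\int\varphi Kw=0\qquad\text{for }\varphi=1,\,x_1,\dots,x_d,\,t .
\end{equation}
\end{lemma}

\begin{proof}
Unitary maps of $z$ and the map $(z,t)\mapsto(\bar z,-t)$ preserve the set of centered optimizers. This proves the first claim.

If $u_1\ne u_2$ are centered, take $w=u_1-u_2$. By the mean value theorem, $V_{u_1}u_1^2-V_{u_2}u_2^2=pKw$, and \eqref{2.3} follows.

Otherwise the centered optimizer $u$ is unique and degenerate. Take $K=V_uu$ and a kernel element $w$ outside the span of the $Y_ju$. We have $\int\varphi KY_ju=-\frac1p\int Y_j\varphi\,d\nu$. For $\varphi=x_1,\dots,x_d,t$, these numbers form the matrix $-\frac1pI$, because $u$ is centered. So we can subtract a combination of the $Y_ju$ from $w$ to obtain \eqref{2.3} for these $\varphi$. For $\varphi=1$ it follows from \eqref{2.2}.
\end{proof}

\subsection{Cylindrical variables}

Let $n\ge2$, and write $z=r\zeta$ with $\zeta\in S^{d-1}$. Let $T$ be the derivative along the unit vector field $J\zeta$ on the sphere, and let $\nabla_b$ be the part of the spherical gradient orthogonal to $J\zeta$. Then
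\[
|\gH f|^2=f_r^2+r^{-2}\big(|\nabla_bf|^2+(Tf+2r^2f_t)^2\big).
\]
The operator $T$ preserves the space of spherical harmonics of degree $l$. On this space $\|Tf\|\le l\|f\|$, and hence
\begin{equation}\label{2.4}
\|\nabla_bf\|^2=l(l+d-2)\|f\|^2-\|Tf\|^2\ge l(d-2)\|f\|^2 .
\end{equation}

We set
\[
R:=\frac{d-2}2,\qquad s:=\log\frac rR,\qquad y:=\sqrt d\,s,\qquad\tau:=\frac{\sqrt d\,t}{2R^2},\qquad\e:=\frac d{R^2}.
\]
We work on $\R^2\times S^{d-1}$ with the measure $dy\,d\tau\,d\zeta$, where $d\zeta$ is the uniform probability measure. We denote the $L^2$ norm on this space by $\|\cdot\|$. Define
\[
Z:=e^{2s}\partial_\tau+\frac T{\sqrt d},\qquad
Df:=\Big(f_y,\ \frac{\nabla_bf}{\sqrt d},\ Zf\Big),\qquad
\E(f,h):=\int Df\cdot Dh ,
\]
and $\E(f):=\E(f,f)$. Note that $|\gH\varphi|^2=\e e^{-2s}|D\varphi|^2$.

To a function $F$ on $\Hn$ we associate $f$ by $F=c\,r^{-(d-2)/2}f$. For a suitable constant $c=c(d)$, an integration by parts in $s$ gives
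\[
\|F\|_2^2=\int e^{2s}f^2,\qquad\|\gH F\|_2^2=\|f\|^2+\e\E(f).
\]
Moreover, $\|F\|_p$ is a constant multiple of $\|e^{as}f\|_p$, where $a:=1-\theta d/Q$. The quadratic form of $A$ becomes
\[
\|f\|_\A^2:=\int bf^2+\theta\e\E(f),\qquad b:=\theta+(1-\theta)e^{2s},
\]
and we write $\A$ for the associated operator. We also put
\[
\beta:=1-\frac2p=\frac{2\theta}Q,\qquad\lambda:=\min_{f\ne0}\frac{\|f\|_\A^2}{\|e^{as}f\|_p^2}.
\]

Let $g$ correspond to a normalized $u$, and let $\rho$ be the density of $\nu$ in the new variables. Then
\begin{gather}
\int e^{2s}g^2=1,\qquad\|g\|^2+\e\E(g)=1,\label{2.5}\\
\A g=Wg,\qquad\rho=Wg^2=\lambda^{p/2}e^{pas}g^p,\qquad W=e^{2s}V_u=\lambda e^{2as}\rho^\beta.\label{2.6}
\end{gather}
We call $\varphi$ \emph{admissible} if $\varphi u,\varphi^2u\in H^1$. Polynomials in $(z,t)$ are admissible by Proposition~\ref{p1.1}. By Hardy's inequality in $z$, so are bounded functions with $|\gH\varphi|\le\text{const}\cdot(1+1/r)$. Testing \eqref{2.6} with $\varphi g$ and with $\varphi^2g$, we get
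\begin{equation}\label{2.7}
\int\varphi\,d\nu=\int b\varphi g^2+\theta\e\E(g,\varphi g),\qquad
\|\varphi g\|_\A^2=\int\varphi^2d\nu+\theta\e\int|D\varphi|^2g^2 .
\end{equation}

\subsection{The second variation}

\begin{lemma}\label{l2.3}
Let $u$ be normalized and $\varphi$ admissible. Put
\[
B(\varphi):=\int(1-e^{2s})\varphi g^2+\e\E(g,\varphi g).
\]
Then
\begin{equation}\label{2.8}
\Var(\varphi)+\frac{(1-\theta)(Q-2\theta)}2B(\varphi)^2\le c_d\int|D\varphi|^2g^2,
\end{equation}
where $c_d:=\frac\e4(Q-2\theta)=1+\frac{6-2\theta}d+O(d^{-2})$.
\end{lemma}

\begin{proof}
The function $\theta\log\|\gH F\|_2^2+(1-\theta)\log\|F\|_2^2-\log\|F\|_p^2$ with $F=(1+\eta\varphi)u$ has a minimum at $\eta=0$. Put $m_1=\int\gH u\cdot\gH(\varphi u)$ and $m_0=\int\varphi u^2$. The coefficient of $\eta^2$ is nonnegative, which means that
\[
\|\varphi g\|_\A^2-2\theta m_1^2-2(1-\theta)m_0^2-(p-1)\int\varphi^2d\nu+p\Big(\int\varphi\,d\nu\Big)^2\ge0 .
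\]
Since $\theta m_1+(1-\theta)m_0=\int\varphi\,d\nu$ and $m_1-m_0=B(\varphi)$, we have
\[
\theta m_1^2+(1-\theta)m_0^2=\Big(\int\varphi\,d\nu\Big)^2+\theta(1-\theta)B(\varphi)^2 .
\]
Using \eqref{2.7}, we arrive at
\[
(p-2)\Var(\varphi)+2\theta(1-\theta)B(\varphi)^2\le\theta\e\int|D\varphi|^2g^2.
\]
Now divide by $p-2=4\theta/(Q-2\theta)$.
\end{proof}

\section{Uniform decay estimate}\label{s3}

The aim of this section is to show that centered optimizers are localized in $(y,\tau)$ and have bounded energy, uniformly in $n$ and $p$.

\begin{proposition}\label{p3.1}
For all sufficiently large $n$, all $2<p<2^*$ and every centered $u$,
\begin{gather}
\int(e^{2s}-1)^2g^2+\int(e^{2s}-1)^2d\nu\lesssim\frac1d,\label{3.1}\\
\E(g)\lesssim1,\label{3.2}\\
\int\tau^2d\nu\le1+\frac Cd,\qquad\sup_{|\mathbf e|=1}\int e^{2s}(\mathbf e\cdot\zeta)^2d\nu\le\frac{c_d}d .\label{3.3}
\end{gather}
Furthermore, for every bounded complex-valued $\varphi$,
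\begin{equation}\label{3.4}
\Big|\int\varphi\zeta\,d\nu\Big|\lesssim d^{-1/2}\|\varphi-e^s\|_{L^2(\nu)} .
\end{equation}
\end{proposition}

\begin{proof}
For a unit vector $\mathbf e\in\R^d$, the function $\mathbf e\cdot z/R=e^s\,\mathbf e\cdot\zeta$ has mean zero under $\nu$, and $|D(\mathbf e\cdot z/R)|^2=e^{2s}/d$. So \eqref{2.8} and \eqref{2.5} give the second bound in \eqref{3.3}.

Put $\phi:=e^{2s}$ and $\alpha:=\int\phi\,d\nu$. Summing the bound just proved over an orthonormal basis, we get $\alpha\le c_d$. On the other hand, \eqref{2.7}, \eqref{2.5} and an integration by parts in $y$ give
\[
\alpha=1+(1-\theta)\Big(\int\phi^2g^2-1\Big)+\theta\e\Big(\int\phi|Dg|^2-\frac2d\Big),
\]
and by \eqref{2.5},
\begin{equation}\label{3.5}
\int\phi^2g^2-1=\int(\phi-1)^2g^2+\e\E(g).
\end{equation}
Consequently,
\begin{equation}\label{3.6}
|\alpha-1|\lesssim\frac1d,\qquad(1-\theta)\int(\phi-1)^2g^2\lesssim\frac1d .
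\end{equation}

Next, $|D\phi|^2=4\phi^2/d$. Hence \eqref{2.7} and \eqref{2.8} yield
\begin{equation}\label{3.7}
\Var(\phi)\le\|(\phi-\alpha)g\|_\A^2\lesssim\frac1d\int\phi^2g^2\lesssim\frac1d\Big(1+\int(\phi-\alpha)^2g^2\Big).
\end{equation}
If $\theta\le\frac12$, the bound on the first integral in \eqref{3.1} is contained in \eqref{3.6}. If $\theta\ge\frac12$, then $b\ge\frac12$, and for large $d$ the same bound follows by absorbing the last integral in \eqref{3.7}. In both cases, \eqref{3.7} and \eqref{3.6} then give the bound on the second integral in \eqref{3.1}.

Since $|e^s-1|\le|e^{2s}-1|$, we deduce that $\|e^s-1\|_{L^2(\nu)}\lesssim d^{-1/2}$. Together with the second bound in \eqref{3.3}, this gives $\|\mathbf e\cdot\zeta\|_{L^2(\nu)}\lesssim d^{-1/2}$ for every unit vector $\mathbf e$. As $u$ is centered, $\int\varphi\zeta\,d\nu=\int(\varphi-e^s)\zeta\,d\nu$. Taking the scalar product with a unit vector and using the Cauchy--Schwarz inequality, we obtain \eqref{3.4}.

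In particular, $|\int\zeta\,d\nu|\lesssim1/d$. Apply \eqref{2.8} to the $d$ real components of $\zeta$ and add. Since $|D\zeta|^2=(d-1)/d$, we find $1-Cd^{-2}\le c_d\|g\|^2$. By \eqref{2.5}, this proves \eqref{3.2}.

Finally, $|D\tau|^2=\phi^2$, and $\int\phi^2g^2\le1+C/d$ by \eqref{3.5}. Thus \eqref{2.8} with $\varphi=\tau$ gives the first bound in \eqref{3.3}.
\end{proof}

\section{Convergence as $\boldsymbol{n\to\infty}$}\label{s4}

In this section and the next, we consider sequences $n_k\to\infty$ and $p_k\in(2,2^*)$ with $1-\theta_k\to\kappa\in[0,1]$. We usually omit the index $k$, and limits are taken as $k\to\infty$. Let $v$ and $G$ be as in \eqref{1.3}. We regard $G$ as a function on $\R^2\times S^{d-1}$, and we call a set $\{y^2+\tau^2\le L^2\}$ in this space a \emph{disc}.

\begin{proposition}\label{p4.1}
For every sequence of centered optimizers,
\begin{equation}\label{4.1}
\|g-G\|\to0,\qquad\|\rho-G^2\|_1\to0,\qquad\|Wg-G\|_{L^{4/3}(\Omega)}\to0
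\end{equation}
for every disc $\Omega$. Moreover,
\begin{equation}\label{4.2}
\limsup\beta^{-1}\log\lambda\le1+\frac1v+\log(2\pi\sqrt v).
\end{equation}
\end{proposition}

\begin{proof}
It is enough to prove the assertions along a subsequence.

\medskip\noindent
{\bf Step 1: the limit profile.}
Put $F_k(y,\tau):=(\int g^2d\zeta)^{1/2}$. Since $\int gTg\,d\zeta=0$, we have $e^{2s}F_k\partial_\tau F_k=\int gZg\,d\zeta$. Therefore
\[
(\partial_yF_k)^2+e^{4s}(\partial_\tau F_k)^2\le\int\big(g_y^2+(Zg)^2\big)d\zeta .
\]
By \eqref{3.2}, we may assume that $F_k\to F\ge0$ weakly in $H^1_{\rm loc}(\R^2)$ and strongly in $L^2_{\rm loc}(\R^2)$, and that $\|\nabla_bg\|^2/d\to E\ge0$. Then
\begin{equation}\label{4.3}
\int|\nabla F|^2+E\le\liminf\E(g).
\end{equation}

For $\chi\in C_c^\infty(\R^2)$, we have $\E(g,\chi g)=O(1)$. So \eqref{2.7} gives $\int\chi\,d\nu\to\int\chi F^2$. By \eqref{3.1} and \eqref{3.3}, the marginals of $\nu$ in $(y,\tau)$ are tight. Hence they converge weakly to $F^2$, and $\int F^2=1$. As $\|g\|\le1$, it follows that $F_k\to F$ in $L^2(\R^2)$. Also,
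\begin{equation}\label{4.4}
\int\tau^2F^2\le1 .
\end{equation}

The functions $\sqrt d(e^{2s}-1)$ converge locally uniformly to $2y$, and by \eqref{3.1} they are bounded in $L^2(g^2)$. By \eqref{2.5}, their integrals against $g^2$ equal $\sqrt d\,\e\E(g)$, which tends to zero. Thus
\[
\int yF^2=0,\qquad m:=\int y^2F^2\in(0,\infty).
\]

\medskip\noindent
{\bf Step 2: an upper bound for $m$.}
For $\chi=\chi(y)\in C_c^\infty(\R)$, we have $\sqrt d\,B(\chi)\to-2\int y\chi F^2$. Hence \eqref{2.8} gives
\[
\int\chi^2F^2-\Big(\int\chi F^2\Big)^2+2\kappa\Big(\int y\chi F^2\Big)^2\le\int(\chi')^2F^2 .
\]
Take for $\chi$ the function $y$, cut off at scale $L$, and let $L\to\infty$. We obtain $m+2\kappa m^2\le1$, that is,
\begin{equation}\label{4.5}
m\le v .
\end{equation}

\medskip\noindent
{\bf Step 3: an upper bound for the energy.}
Fix real $\chi,\psi\in C_c^\infty(\R^2)$, and put $\varphi:=1+(\chi+i\psi)/\sqrt d$. We regard $\varphi\zeta$ as a function with values in $\mathbb C^n=\R^d$. Since $T\zeta=-i\zeta$ and $|\nabla_b\zeta|^2=d-2$,
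\[
|D(\varphi\zeta)|^2=|\varphi_y|^2+\frac{d-2}d|\varphi|^2+\Big|e^{2s}\varphi_\tau-\frac{i\varphi}{\sqrt d}\Big|^2
=\frac{d-2}d|\varphi|^2+\frac{\Theta+o(1)}d
\]
uniformly, where
\[
\Theta:=|\nabla\chi|^2+\psi_y^2+(\psi_\tau-1)^2 .
\]
By \eqref{3.4} and \eqref{3.1}, $|\int\varphi\zeta\,d\nu|=O(1/d)$. We apply \eqref{2.8} to the $d$ components of $\varphi\zeta$ and add. This gives
\[
\int|\varphi|^2d\nu\le\Big(1+\frac{4-2\theta}d\Big)\int|\varphi|^2g^2+\frac1d\int\Theta F^2+o(1/d).
\]
The function $|\varphi|^2-1=2\chi/\sqrt d+O(1/d)$ is supported in a fixed disc. By \eqref{2.7} and \eqref{2.5},
\begin{align*}
\int|\varphi|^2d\nu&=1+\int b(|\varphi|^2-1)g^2+O(d^{-3/2}),\\
\int|\varphi|^2g^2&=1-\e\E(g)+\int(|\varphi|^2-1)g^2 .
\end{align*}
Moreover, $d(b-1)(|\varphi|^2-1)\to4\kappa y\chi$ uniformly, and $d\e\to4$. Therefore
\[
4\limsup\E(g)\le2+2\kappa-4\kappa\int y\chi F^2+\int\Theta F^2 .
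\]
Now take $\chi=2\kappa my$ and $\psi=\tau$, both cut off at scale $L$, and let $L\to\infty$. We conclude that
\begin{equation}\label{4.6}
4\limsup\E(g)\le2+2\kappa-4\kappa^2m^2 .
\end{equation}

\medskip\noindent
{\bf Step 4: identification of $F$.}
Heisenberg's uncertainty inequality and \eqref{4.4} give
\begin{equation}\label{4.7}
4\int F_y^2\ge\frac1m,\qquad4\int F_\tau^2\ge\Big(\int\tau^2F^2\Big)^{-1}\ge1 .
\end{equation}
Put $h(x):=1/x+4\kappa^2x^2$. By \eqref{4.3}, \eqref{4.6} and \eqref{4.7},
\[
h(m)+4E\le1+2\kappa=h(v).
\]
For $v\in[\frac12,1]$ we have $8\kappa^2v^3=2(1-v)^2/v\le1$. So $h$ is strictly decreasing on $(0,v]$. In view of \eqref{4.5}, we get $m=v$ and $E=0$, and equality holds throughout \eqref{4.7}. Thus $F_y=-\frac y{2v}F$ and $F_\tau=-\frac\tau2F$, which means that $F=G$.

Let $\bar g:=\int g\,d\zeta\ge0$. By \eqref{2.4} and $E=0$, we have $\|F_k-\bar g\|\le\|g-\bar g\|\to0$. Hence $\|g-G\|\to0$.

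\medskip\noindent
{\bf Step 5: the density.}
For $x\ge0$ and $0<p-2\le\frac14$, we have $|x^{p-1}-x|\lesssim(p-2)(1+x^{3/2})$. Therefore $e^{pas}g^{p-1}\to G$ in $L^{4/3}$ on every disc. Testing \eqref{2.6} with a nonzero function $0\le\chi\in C_c^\infty(\R^2)$, we get
\[
\lambda^{p/2}\int e^{pas}g^{p-1}\chi=\int bg\chi+\theta\e\E(g,\chi)\to\int G\chi .
\]
So $\lambda^{p/2}\to1$, and the last limit in \eqref{4.1} follows. On every disc, $\rho-G^2$ now tends to zero in measure, and thus $\int(G^2-\rho)_+\to0$. Since $\rho$ and $G^2$ are probability densities, $\|\rho-G^2\|_1\to0$.

\medskip\noindent
{\bf Step 6: proof of \eqref{4.2}.}
We use the test function $f=e^{-s}G$. It satisfies $\int e^{2s}f^2=1$, $\|f\|^2=e^{2v/d}$ and $4\E(f)\to1/v+1$. Hence
\[
\log\|f\|_\A^2=\beta\Big(v+\frac1{2v}+\frac12+o(1)\Big).
\]
With $\sigma:=1-a=\beta d/2\to1-\kappa$, a Gaussian integration gives
\[
\int e^{-\sigma ps}G^p=(2\pi\sqrt v)^{1-p/2}\,\frac2p\,e^{\sigma^2pv/d}.
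\]
Consequently,
\[
\log\|e^{as}f\|_p^2=\beta\big(-\log(2\pi\sqrt v)-1+(1-\kappa)v+o(1)\big).
\]
Subtracting, and using $\kappa v=\frac1{2v}-\frac12$, we obtain \eqref{4.2}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

Suppose that Theorem~\ref{t1} is false. Then there are $n_k\to\infty$ and $p_k$ for which Lemma~\ref{l2.2} provides exceptional triples. We may assume that $1-\theta_k\to\kappa$.

We pass to the cylindrical variables. Let $g_j,\rho_j,W_j$ be associated with $u_j$ for $j=1,2$. We keep the letter $w$ for the transform of $w$, and we multiply it by a constant so that $\|w\|_\A=1$. Put
\[
\bar\rho:=\max\{\rho_1,\rho_2\},\qquad\overline W:=(p-1)\max\{W_1,W_2\}=(p-1)\lambda e^{2as}\bar\rho^{\beta}.
\]
By Proposition~\ref{p4.1}, $\|\bar\rho-G^2\|_1\to0$. By Lemma~\ref{l2.1},
\begin{equation}\label{5.1}
\A w=\widetilde Ww,\qquad0\le\widetilde W\le\overline W .
\end{equation}
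We study the quadratic form
\[
\mathcal Q(f):=\frac1\beta\Big(\|f\|_\A^2-\int\overline Wf^2\Big)=\frac{\theta\e}\beta\E(f)-\int Pf^2,\qquad P:=\frac{\overline W-b}\beta .
\]
Note that $\theta\e/\beta\to2$ and $\beta^{-1}\log(p-1)\to2$. The limit of $\mathcal Q$ will be
\[
\mathcal H(f):=2\E(f)-\int f^2\log\Psi,\qquad\log\Psi:=3+\frac1v-\frac{y^2}{2v^2}-\frac{\tau^2}2 .
\]

\begin{lemma}\label{l5.1}
For large $k$ the following hold.
\begin{enumerate}
\item[{\rm(i)}] $\int\overline Wf^2\le2\|f\|_\A^2$ for all $f$.
\item[{\rm(ii)}] For fixed $\mu\in(0,1)$, if $\int_{\{f\ne0\}}\bar\rho\le\mu$, then $\mathcal Q(f)\ge(\log\frac1\mu-4)\|f\|_\A^2$.
\item[{\rm(iii)}] On a fixed disc $\Omega$, we have $P\lesssim\bar\rho^{1/2}$ and $\|(P-\log\Psi)_+\|_{L^1(\Omega)}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality and the definition of $\lambda$ give
\[
\int\overline Wf^2\le(p-1)\Big(\int_{\{f\ne0\}}\bar\rho\Big)^\beta\|f\|_\A^2 .
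\]
This proves (i). It also proves (ii), since $\beta^{-1}(1-(p-1)\mu^\beta)\to\log\frac1\mu-2$.

For $|s|\le1$, Taylor's formula gives
\[
\log b-2as=2\theta(1-\theta)s^2-\frac{4\theta s}Q+O(\theta|s|^3).
\]
Thus $\beta^{-1}(\log b-2as)\to\kappa y^2$ uniformly on $\Omega$. Together with \eqref{4.2}, this shows that $\overline W\le b\hat\rho^{\beta}$ on $\Omega$, where
\[
\hat\rho:=(1+\delta_k)\,2\pi\sqrt v\,e^{3+1/v}e^{-\kappa y^2}\bar\rho
\]
for some numbers $\delta_k\to0$. Since $\frac1{2v}+\kappa=\frac1{2v^2}$, we have $\|\hat\rho-\Psi\|_{L^1(\Omega)}\to0$. Now $P\le b(\hat\rho^\beta-1)/\beta$, and $b\to1$ uniformly on $\Omega$. The two claims in (iii) follow from the inequalities
\[
\frac{x^\beta-1}\beta\le2x^{1/2},\qquad
\frac{x^\beta-1}\beta\le\frac{\Psi^\beta-1}\beta+\Psi^{\beta-1}(x-\Psi),
\]
which hold for $x\ge0$ and $\beta\le\frac12$.
\end{proof}

Next, we replace $w$ by a bounded function with bounded support.

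\begin{lemma}\label{l5.2}
For every $\delta\in(0,1)$ there are $M>0$, a disc $\Omega$ and functions $f=f_k$ supported in $\Omega$ such that, for large $k$,
\[
|f|\le M,\qquad\|w-f\|_\A\le\delta,\qquad\E(f)\lesssim1,\qquad\mathcal H(f)\le\delta .
\]
\end{lemma}

\begin{proof}
Let $L\ge4$, and let $\Omega$ be the disc of radius $2L$. Choose $\eta=\eta(y,\tau)$ supported in $\Omega$ such that $0\le\eta\le1$, $\eta=1$ on the disc of radius $L$, and $|\nabla\eta|\lesssim1/L$. Testing \eqref{5.1} with $\eta^2w$ and with $(1-\eta)^2w$, we obtain
\begin{equation}\label{5.2}
\max\big\{\mathcal Q(\eta w),\mathcal Q((1-\eta)w)\big\}\le\frac{\theta\e}\beta\int|D\eta|^2w^2\lesssim L^{-2}.
\end{equation}
The integral of $\bar\rho$ outside the disc of radius $L$ is at most $e^{-L^2/2}+o(1)\le e^{-5}$. So Lemma~\ref{l5.1}(ii) gives
\begin{equation}\label{5.3}
\|(1-\eta)w\|_\A\lesssim L^{-1}.
\end{equation}

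Let $M\ge e^4$, and put
\[
h:=\eta w,\qquad f:=\max\{-M,\min\{h,M\}\},\qquad h':=h-f .
\]
For large $k$ we have $\|f\|^2\le\|h\|^2\le2$. Hence the set $\{h'\ne0\}$ has measure at most $2M^{-2}$. Since $G^2<\frac14$, it follows that $\int_{\{h'\ne0\}}\bar\rho\le M^{-2}$ for large $k$. By Lemma~\ref{l5.1}(ii),
\[
\mathcal Q(h')\ge(\log M)\|h'\|_\A^2 .
\]
We have $Df\cdot Dh'=0$ and $fh'=M|h'|$. Thus
\[
\mathcal Q(h)=\mathcal Q(f)+\mathcal Q(h')-2M\int P|h'| .
\]
By Lemma~\ref{l5.1}(iii),
\[
2M\int P|h'|\le CM\Big(\int_{\{h'\ne0\}}\bar\rho\Big)^{1/2}\|h'\|\le C\|h'\|_\A\le\frac{\log M}2\|h'\|_\A^2+\frac C{\log M}.
\]
As $|f|\le M$, the same lemma gives $\int Pf^2\le\int f^2\log\Psi+o(1)$. Combining these estimates with \eqref{5.2}, we find
\[
(2+o(1))\E(f)-\int f^2\log\Psi+\frac{\log M}2\|h'\|_\A^2\le\frac C{L^2}+\frac C{\log M}+o(1).
\]
Since $\log\Psi\le5$, this implies
\[
\E(f)\lesssim1,\qquad\|h'\|_\A^2\lesssim\frac1{\log M},\qquad\mathcal H(f)\le\frac C{L^2}+\frac C{\log M}+o(1).
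\]
In view of \eqref{5.3}, it remains to choose $L$ and $M$ large.
\end{proof}

Let $\Pi$ be the orthogonal projection onto the span of the orthonormal functions
\[
G,\qquad\tau G,\qquad\sqrt d\,\mathbf e_j\cdot\zeta\,G\quad(1\le j\le d),
\]
where $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis of $\R^d$. If $\kappa=0$, we add $yG$ to this list. We set $c_\kappa:=\min\{1,2/v-2\}$ if $\kappa>0$, and $c_0:=1$. In both cases $c_\kappa>0$.

\begin{lemma}\label{l5.3}
The functions $f$ of Lemma~\ref{l5.2} satisfy
\[
\mathcal H(f)\ge c_\kappa\|f\|^2-3\|\Pi f\|^2-o(1).
\]
\end{lemma}

\begin{proof}
Split $f=f_0+f_1+f_2$ into spherical harmonics of degree $0$, of degree $1$, and of degree at least $2$. The form $\mathcal H$ is diagonal for this splitting.

Let $l\in\{0,1\}$. Then $\|Tf_l\|\le\|f_l\|$, and $f_l$ is supported in $\Omega$ with $\E(f_l)\lesssim1$. Hence $\|Zf_l-\partial_\tau f_l\|\to0$. By \eqref{2.4},
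\[
\mathcal H(f_l)\ge\langle(H_0+2l)f_l,f_l\rangle-o(1),\qquad H_0:=-2(\partial_y^2+\partial_\tau^2)-\log\Psi .
\]
The harmonic oscillator $H_0$ has the eigenvalues $2j/v+2j'-2$, where $j,j'\ge0$ are integers. The eigenfunctions for $(j,j')=(0,0),(1,0),(0,1)$ are $G$, $yG$ and $\tau G$. So $H_0+2l$ is at least $-2$ on the range of $\Pi$, and at least $c_\kappa$ on its orthogonal complement.

For $f_2$ we drop the nonnegative terms containing $Z$ and $\tau^2$. From $-2\partial_y^2+\frac{y^2}{2v^2}\ge\frac1v$ and \eqref{2.4}, we get
\[
\mathcal H(f_2)\ge\Big(\frac1v+\frac{4(d-2)}d-3-\frac1v\Big)\|f_2\|^2=\Big(1-\frac8d\Big)\|f_2\|^2 .
\]
Adding the three estimates proves the lemma.
\end{proof}

The last lemma uses the centering conditions and, for the dilation mode, Pohozaev's identity.

\begin{lemma}\label{l5.4}
The functions $f$ of Lemma~\ref{l5.2} satisfy $\|\Pi f\|\le C\delta+o(1)$.
\end{lemma}

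\begin{proof}
Let $\varphi$ be one of the functions $1$, $\tau$ and $\sqrt d\,e^s\,\mathbf e\cdot\zeta$ with $|\mathbf e|=1$. In the cylindrical variables, \eqref{2.3} reads $\int\varphi Kw=0$, with $K$ between $W_1g_1$ and $W_2g_2$. In particular $K^2\le\overline W\bar\rho$. By \eqref{3.3} and Lemma~\ref{l5.1}(i),
\[
\Big|\int\varphi K(w-f)\Big|\le\Big(\int\varphi^2\bar\rho\Big)^{1/2}\Big(\int\overline W(w-f)^2\Big)^{1/2}\lesssim\delta .
\]
Since $\int(\sqrt d\,\mathbf e\cdot\zeta)^4d\zeta\le3$, the functions $\varphi$ are bounded in $L^4(\Omega)$. Hence \eqref{4.1} gives
\[
\Big|\int\varphi(K-G)f\Big|\le M\|\varphi\|_{L^4(\Omega)}\|K-G\|_{L^{4/3}(\Omega)}\to0
\]
uniformly in $\mathbf e$. Also, $e^s\to1$ uniformly on $\Omega$. It follows that
\[
|\langle f,G\rangle|+|\langle f,\tau G\rangle|+\sup_{|\mathbf e|=1}\big|\langle f,\sqrt d\,\mathbf e\cdot\zeta\,G\rangle\big|\le C\delta+o(1).
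\]
The supremum is the norm of the projection of $f$ onto the span of the $d$ functions $\mathbf e_j\cdot\zeta\,G$. This proves the lemma when $\kappa>0$.

Assume that $\kappa=0$. Then $\theta\ge\frac12$ for large $k$, so that
\[
\|w-f\|^2+\e\E(w-f)\le2\delta^2 .
\]
Subtracting the two identities in \eqref{2.2}, we obtain
\begin{equation}\label{5.4}
\int\sqrt d\,(e^{2s}-1)(g_1+g_2)w=\sqrt d\,\e\,\E(g_1+g_2,w).
\end{equation}
By \eqref{3.2}, the right-hand side is bounded in absolute value by
\[
C(\e\E(w))^{1/2}\le C(\e\E(f))^{1/2}+C\delta=C\delta+o(1).
\]
On the left-hand side, the contribution of $w-f$ is $O(\delta)$ by the decay estimate \eqref{3.1}. The contribution of $f$ is $4\langle f,yG\rangle+o(1)$ by \eqref{4.1}. Hence $|\langle f,yG\rangle|\le C\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $f$ is supported in $\Omega$ and $\E(f)\lesssim1$, we have
\[
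\|f\|=\|f\|_\A+o(1)\ge1-\delta-o(1).
\]
Lemmas~\ref{l5.2}, \ref{l5.3} and \ref{l5.4} now give, as $k\to\infty$,
\[
c_\kappa(1-\delta)^2\le\delta+C\delta^2 .
\]
This is false for small $\delta$, and the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s6}

In this section $n\ge2$ is fixed, and constants may depend on $n$. Put $q:=2^*$. Let $\D$ be the completion of $C_c^\infty(\Hn)$ under $\|\gH f\|_2$, and let $S$ be the best constant in $S\|f\|_q^2\le\|\gH f\|_2^2$.

Let $U$ be the positive multiple of a dilate of $((1+|z|^2)^2+t^2)^{-n/2}$ which satisfies $\|\gH U\|_2=\|U\|_2=1$. It exists because $Q>4$. We use three known facts.
\begin{enumerate}
\item[(a)] (\cite{JL,Lo}) We have $\|U\|_q^2=1/S$ and $-\LH U=S^{q/2}U^{q-1}$. If $f_k\ge0$, $\|\gH f_k\|_2=1$ and $\|f_k\|_q^2\to1/S$, then $f_k\to U$ in $\D$ after left translations and $\D$-isometric dilations.
\item[(b)] (\cite{MU}) The solutions in $\D$ of $-\LH w=(q-1)S^{q/2}U^{q-2}w$ are spanned by $Y_1U,\dots,Y_{d+1}U$ and
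\[
\Lambda U:=\tfrac{Q-2}2U+z\cdot\nabla_zU+2t\partial_tU .
\]
\item[(c)] (\cite{FS}) The operator $(-\LH)^{-1}$ has a positive kernel. It maps $L^{r_0}$ boundedly into $L^r$ when $1<r_0<Q/2$ and $1/r=1/r_0-2/Q$.
\end{enumerate}
The following lemma plays the role of the uniform decay estimate.

\begin{lemma}\label{l6.1}
Let $\frac Q{Q-2}<r\le2$. Suppose that $0\le f_k\in L^r$ is bounded in $\D$ and satisfies $-\LH f_k\le N_kf_k$. Suppose also that $N_k\ge0$, and that $N_k^{Q/2}$ is bounded in $L^1$ and tight. Then $f_k$ is bounded in $L^r$.
\end{lemma}

\begin{proof}
The maximum principle gives $f_k\le(-\LH)^{-1}(N_kf_k)$. Put $1/r_0=1/r+2/Q$, so that $1<r_0<q':=\frac{2Q}{Q+2}$. For every ball $\mathcal B$, fact (c) and H\"older's inequality give
\[
\|f_k\|_r\le C\|N_k\|_{L^{Q/2}(\mathcal B^c)}\|f_k\|_r+C_{\mathcal B}\|N_k\|_{Q/2}\|f_k\|_q .
\]
For a large ball, the first term can be absorbed.
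\end{proof}

\begin{lemma}\label{l6.2}
Let $u_k$ be normalized, with $p_k\to q$. After left translations, $u_k\to U$ in $H^1$.
\end{lemma}

\begin{proof}
Optimality and H\"older's inequality give $\|U\|_p\le\|u_k\|_p\le\|u_k\|_q^\theta$. Hence $\|u_k\|_p^2$ and $\|u_k\|_q^2$ both tend to $1/S$. By (a), suitable translates and dilates $f_k$ of $u_k$ converge to $U$ in $\D$. With $m_k:=\|f_k\|_2$, they satisfy
\begin{equation}\label{6.1}
-\theta\LH f_k+(1-\theta)m_k^{-2}f_k=\|f_k\|_p^{-p}f_k^{p-1},\qquad\|f_k\|_p=m_k^{1-\theta}\|u_k\|_p .
\end{equation}
Young's inequality yields $-\LH f_k\le N_kf_k$, where
\[
N_k:=\big(m_k^{2(1-\theta)}\|f_k\|_p^{-p}f_k^{p-2}\big)^{1/\theta},\qquad
N_k^{Q/2}=\|u_k\|_p^{-Q/\theta}\,\frac{f_k^p}{\|f_k\|_p^p}.
\]
Test \eqref{6.1} with $\chi f_k$, where $\chi\in C_c^\infty(\Hn)$. This shows that the probability densities $f_k^p/\|f_k\|_p^p$ converge vaguely to the probability density $S^{q/2}U^q$. So they are tight.

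By Lemma~\ref{l6.1}, $f_k$ is bounded in $L^r$ for some $r<2$. Interpolation gives $f_k\to U$ in $L^2$. Thus $m_k\to1$, so the dilation factors tend to $1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that the theorem fails along a sequence $p_k\to q$. By Lemma~\ref{l2.2}, for each $k$ there are either two normalized optimizers which are not translates of each other, or one which is degenerate.

Translate each of them so that its distance to $U$ in $\D$ is minimal. It is then orthogonal in $\D$ to every $Y_jU$. By Lemma~\ref{l6.2} the translates converge to $U$ in $\D$, and they also converge in $L^2$ because all the $L^2$ norms equal $1$.

We claim that there are exceptional triples with $w$ orthogonal in $\D$ to every $Y_jU$. For a difference this is clear. For a kernel element we subtract a combination of the $Y_ju_1$. This is possible because the matrix $\langle Y_iu_1,Y_jU\rangle_\D=-\langle u_1,Y_iY_jU\rangle_\D$ converges to the Gram matrix of the $Y_jU$.

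Multiply $w$ by a constant so that $\|\gH w\|_2=1$. With $\widetilde V$ as in Lemma~\ref{l2.1}, the convergence in $H^1$ gives
\[
N_k:=\widetilde V^{1/\theta}\to N:=(q-1)S^{q/2}U^{q-2}\quad\text{in }L^{Q/2}.
\]
Since $\widetilde V-(1-\theta)\le\theta N_k$, we have $1\le\int N_kw^2$. Kato's inequality also gives $-\LH|w|\le N_k|w|$.

By Lemma~\ref{l6.1}, $w$ is bounded in $L^2$. Let $w_\infty$ be a weak limit in $H^1$. Then $\int Nw_\infty^2\ge1$ and $-\LH w_\infty=Nw_\infty$. By symmetry, $\Lambda U$ is orthogonal in $\D$ to every $Y_jU$. So (b) gives $w_\infty=c\Lambda U$ with $c\ne0$. Passing to the limit in the first identity of \eqref{2.2}, we obtain
\[
0=c\int U\Lambda U=-c\|U\|_2^2=-c,
\]
which is a contradiction.
\end{proof}

\appendix
\section{Existence of ground states}\label{sA}

We outline the standard proof of Proposition~\ref{p1.1}. For the subelliptic estimates used here, see \cite{FS,CDG}.

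Cover $\Hn$ by left translates $\mathcal B_i$ of a ball, with bounded overlap. The local Sobolev inequality gives
\[
\|f\|_p^p\le C\sup_i\|f\|_{L^p(\mathcal B_i)}^{p-2}\|f\|_{H^1}^2 .
\]
Since the local embedding is compact, a minimizing sequence with $\|f_k\|_p=1$ has a nonzero weak limit after translations. The Brezis--Lieb lemma and $p>2$ show that this limit is a minimizer, and a multiple of it solves \eqref{1.1}. The action of any nontrivial solution equals $\frac12-\frac1p$ times the power $\frac p{p-2}$ of its quotient. This proves (i).

If $u$ is a ground state, then so is $|u|$, because $|\gH|u||\le|\gH u|$. By Moser's iteration, $|u|$ is bounded and tends to zero at infinity. It is positive by Harnack's inequality and smooth by hypoellipticity. Equality in the gradient inequality forces $\gH(u/|u|)=0$, so the phase is constant.

Assume now that $u>0$, and let $\varrho$ be the Carnot--Carath\'eodory distance from the origin. Test \eqref{1.1} with $e^{2\delta\min\{\varrho,j\}}u$, where $\delta^2<\omega$, and let $j\to\infty$. This gives $e^{\delta\varrho}u\in L^2$. By Harnack's inequality and the interior estimates on unit balls, $u$ and all its left-invariant derivatives decay exponentially in $\varrho$. Since $|z|+|t|\le C(1+\varrho)^2$, this proves (ii).

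\end{document}
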